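\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The central limit theorem for quantum Gibbs states at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fluctuations of extensive observables in equilibrium states of finite-range quantum lattice systems, in any dimension and at any positive temperature. We prove that in an ergodic equilibrium state the law of such a fluctuation is asymptotically the convolution of an explicit Gaussian with the measure that Stahl's theorem attaches to the perturbed partition function. No decay of correlations is assumed, so critical points and ordered phases are included. It follows that the noncommutative central limit theorem holds for an observable, jointly with all its time translates, once its expectation responds linearly to fields on the central limit scale. For time derivatives and for longitudinal charge and heat currents we verify this condition, and the central limit theorem holds without further assumptions. The main tool is a correlation inequality that carries a method of Deuchert, Nam and Napi\'orkowski from the second moment over to the whole distribution.
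\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Background and summary}

Since Einstein's work on fluctuations it has been a basic principle of statistical mechanics that, away from critical points, an extensive observable is normally distributed on the scale of the square root of the volume. For classical lattice systems this can be read off from thermodynamics. The partition function in an external field is the moment generating function of the observable conjugate to the field, and hence regularity of the free energy implies the central limit theorem \cite{IS,Bryc}.

For quantum systems the expected statement is richer. Fluctuations of different observables, or of one observable at different times, do not commute, and they should converge to a Bose field in a quasi-free state. This picture arose in the work of Hepp and Lieb on mean-field models \cite{HL}. Goderis, Verbeure and Vets developed it into a general theory \cite{GV,GVV89,GVV90}; see \cite{Ver} for an account. It underlies the exactness of linear response theory \cite{GVV91} and the common practice of replacing an interacting environment by a bath of oscillators \cite{FV,CL,Mak}.

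The known proofs of this noncommutative central limit theorem rest on decay of correlations. The general theorems in \cite{GV,GVV89,GVV90} assume a quantitative clustering property, and so does the Berry--Esseen bound of Brand\~ao and Cramer \cite{BC}. For interacting systems such input is available in perturbative regimes, in particular at high temperature \cite{NR}, and for chains \cite{Mat,Og}. Recent progress on chains with long-range interactions can be found in \cite{KK,Chains}. The classical route through thermodynamics has not been available, because $\Tr e^{-H+tB}$ is not the generating function of $B$ when $[H,B]\neq0$. Absence of zeros of the partition function was related to decay of correlations in \cite{HMS}, but for noncommuting interactions in $d\geq2$ only at distances that grow with the size of the system.

To our knowledge, the following two questions have therefore remained open. Does regularity of the free energy imply normal fluctuations in a quantum system? And which part of the central limit theorem survives at arbitrary temperature, where correlations may decay slowly or not at all?

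In this paper we answer both questions for ergodic equilibrium states. By Stahl's theorem \cite{Stahl}, the function $t\mapsto\Tr e^{-H+tF}/\Tr e^{-H}$ is the Laplace transform of a probability measure $\mu_F$. This measure is in general not the law $\nu_F$ of $F$ in the Gibbs state. We show that for a fluctuation observable $F$, in the limit of large volume,
\begin{equation}\label{eq:intro}
\nu_F\approx\mu_F*\mathsf N(0,q).
\end{equation}
The variance $q$ is finite at every temperature and is given by an explicit formula. Thus every deviation from normality is already visible in the perturbed partition function. From \eqref{eq:intro} we deduce the central limit theorem from a condition on first moments. For time derivatives and for longitudinal charge and heat currents this condition always holds. Some condition is needed for general observables, as the magnetization of the critical Ising model shows.

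Our starting point is an idea of Deuchert, Nam and Napi\'orkowski \cite{DNN}, who built on the work of Lewin, Nam and Rougerie \cite{LNR}. In a study of the mean-field Bose gas they used Stahl's theorem to turn bounds on first moments in perturbed Gibbs states into a bound on a second moment. We follow the same scheme, with an asymptotic identity for the entire law in place of their upper bound.

\subsubsection*{Notation}
We write $a\lesssim b$ if $a\leq Cb$ with a constant $C$ that is independent of the size of the system. The letter $\mathsf N(0,q)$ stands for the centered normal law with variance $q\geq0$. For a state $\omega$ we put $\|X\|_\omega=\omega(X^*X)^{1/2}$.

\subsection{The quantum lattice model}\label{sec:model}

Let $\cA$ be the quasi-local algebra of a quantum spin system on $\Z^d$, $d\geq1$, with a finite-dimensional Hilbert space at each site, and let $\tau_x$ denote the translations. We fix a self-adjoint local observable $h$ and put $h_x=\tau_xh$. The formal Hamiltonian is $H=\sum_xh_x$. It defines a dynamics $X\mapsto X(t)$, whose generator $\delta$ is the closure of $X\mapsto\ii\sum_x[h_x,X]$. Since $h$ is arbitrary, we absorb the inverse temperature into it.

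An equilibrium state is a KMS state, that is, a state with $\omega(XY(\ii))=\omega(YX)$ for all $X\in\cA$ and all $Y$ that are entire for the dynamics. It is called \emph{ergodic} if it is translation-invariant and
\begin{equation}\label{eq:ergodic}
\Big\||\Lambda|^{-1}\sum_{x\in\Lambda}\tau_xR-\omega(R)\Big\|_\omega\to0
\end{equation}
for all $R\in\cA$ along growing boxes $\Lambda$. Ergodic equilibrium states exist for every $h$, and every translation-invariant equilibrium state is a mixture of them \cite[Section~6.2]{BR}.

\subsubsection*{Perturbed states and Stahl's measure}
We use the following standard facts; see \cite{Ar68,Ar73a,Ar73b}, \cite[Section~5.4]{BR} and \cite{DJP,OP}. For a KMS state, entire $X_1,\dots,X_m$ and $0\leq s_1\leq\dots\leq s_m\leq1$, we have Araki's inequality
\begin{equation}\label{eq:Araki}
|\omega(X_0X_1(\ii s_1)\cdots X_m(\ii s_m))|\leq\prod_{j=0}^m\|X_j\|.
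\end{equation}
Hence the relative partition function
\begin{equation}\label{eq:Z}
Z(P)=\sum_{m\geq0}\int_{0\leq s_1\leq\dots\leq s_m\leq1}\omega\big(P(\ii s_1)\cdots P(\ii s_m)\big)\de s
\end{equation}
extends to an entire function of $P\in\cA$. In a finite system it equals $\Tr e^{-H+P}/\Tr e^{-H}$. For $P=P^*$,
\begin{equation}\label{eq:var}
\ln Z(P)=\max_\varphi\{\varphi(P)-S(\varphi,\omega)\}\leq\ln\omega(e^P),
\end{equation}
where $\varphi$ runs over all states and $S$ is the relative entropy. The maximizer $\omega^P$ is the perturbed Gibbs state. It is the derivative of the convex function $\ln Z$ at $P$. It is also invariant under the perturbed dynamics, which means that
\begin{equation}\label{eq:stat}
\omega^P(\delta X)=\omega^P(\ii[P,X])\quad\text{for all }X\in D(\delta).
\end{equation}

Stahl's theorem \cite{Stahl} states that for Hermitian matrices $K$ and $P$ the function $z\mapsto\Tr e^{-K+zP}$ is the Laplace transform of a positive measure on the convex hull of the spectrum of $P$. In Lemma~\ref{lem:Stahl} we deduce that every self-adjoint $P\in\cA$ has a probability measure $\mu_P$ with
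\begin{equation}\label{eq:Stahl}
Z(zP)=\int_\R e^{zs}\de\mu_P(s),\qquad z\in\mathbb C.
\end{equation}
We call it \emph{Stahl's measure}. The law $\nu_P$ of $P$ is defined by $\omega(e^{zP})=\int e^{zs}\de\nu_P(s)$.

\subsubsection*{Fluctuation observables}
We call $A\in\cA$ \emph{localized} if it lies within distance $Ce^{-cr}$ of an observable supported in $\{|x|\leq r\}$, for some $C,c>0$ and all $r$. A \emph{weight} is a sequence of functions $f_\ell:\Z^d\to\R$, $\ell\in\mathbb N$, that are uniformly bounded, are supported in $\{|x|\leq C\ell\}$, and are such that $y\mapsto f_\ell(\lfloor\ell y\rfloor)$ converges in $L^1(\R^d)$ to a function $f$. The basic example is the indicator function of a cube of side $\ell$. A \emph{fluctuation observable} is a sequence
\begin{equation}\label{eq:F}
F=F_\ell=\ell^{-d/2}\sum_{a=1}^k\sum_{x\in\Z^d}f_{a,\ell}(x)\big(\tau_xA_a-\omega(\tau_xA_a)\big)
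\end{equation}
with weights $f_{a,\ell}$ and localized self-adjoint $A_a$. We suppress the index $\ell$, and limits are taken as $\ell\to\infty$ unless stated otherwise. The fluctuation observables form a real vector space that is invariant under $\delta$, under the dynamics, and under $F\mapsto\int_0^tF(s)\de s$; see Section~\ref{sec:comm}.

For ergodic $\omega$, Lemma~\ref{lem:LLN} shows that the following quantities are well defined:
\begin{equation}\label{eq:q}
\ii\sigma(F,G)=\lim\omega([F,G]),\qquad q(F)=\int_\R w(t)\,\sigma\big(F,(\delta F)(t)\big)\de t.
\end{equation}
Here
\begin{equation}\label{eq:w}
w(t)=-\frac1{2\pi}\ln\big(1-e^{-2\pi|t|}\big)=\sum_{n\geq1}\frac{e^{-2\pi n|t|}}{2\pi n}.
\end{equation}
This function satisfies $\int w=\frac1{12}$, $\int w(t)e^{|t|}\de t\leq1$ and $\int w(t)e^{2|t|}\de t<\infty$.

\subsection{Main results, part I}

Our first theorem is the precise form of \eqref{eq:intro}.

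\begin{theorem}[Structure of equilibrium fluctuations]\label{thm:main}
Let $\omega$ be an equilibrium state, let $F^1,\dots,F^n$ be fluctuation observables, and put $F=F^1+\dots+F^n$.
\begin{enumerate}[label=(\alph*)]
\item If $\omega$ is ergodic, then
\begin{equation}\label{eq:main}
\omega\big(e^{\ii F^1}\cdots e^{\ii F^n}\big)=\exp\Big(-\frac12q(F)-\frac\ii2\sum_{j<k}\sigma(F^j,F^k)\Big)\int_\R e^{\ii s}\de\mu_F(s)+o(1).
\end{equation}
In particular, $\nu_F$ converges weakly to a probability measure $\nu$ along a subsequence if and only if $\mu_F$ converges weakly to a probability measure $\mu$ along that subsequence. In this case $\nu=\mu*\mathsf N(0,q(F))$.
\item For arbitrary $\omega$, uniformly in $\ell$ and in $b\geq1$,
\begin{equation}\label{eq:anomalous}
\Big|\omega\big(e^{\ii F^1/b}\cdots e^{\ii F^n/b}\big)-\int_\R e^{\ii s/b}\de\mu_F(s)\Big|\lesssim b^{-2}.
\end{equation}
\end{enumerate}
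\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}[label=(\alph*)]
\item The theorem does not assume that the variance of $F$ stays bounded. Part~(b) is meant for critical points, where one normalizes with $b=b_\ell\to\infty$. It shows that on any such scale the limit laws are those of Stahl's measure.
\item The number $q(F)$ is the limit of the quantum variance of Fr\'erot and Roscilde \cite{FR}. With $c=\sigma(F,\delta F)$ and $c'=\sigma(\delta F,\delta^2F)$, Lemma~\ref{lem:q} gives $0\leq q(F)\leq c/12$, and $q(F)\geq2c^2/(c'+4\pi^2c)$ if $c>0$. So the Gaussian factor is present exactly when the Bogoliubov double commutator $c$ is positive. In that case every limit law of $F$ has an analytic density.
\item In path integral language, $\mu_F$ is the law of the zero Matsubara mode of $F$. The theorem justifies the familiar assertion that only this mode can become critical at positive temperature \cite{Hertz}. It does so also for models with a sign problem, where no path measure is available.
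\item The proofs apply without change to lattice fermions, such as the Hubbard model, if $h$ and all observables are even.
\end{enumerate}
\end{remark}

\subsection{Discussion of the proof of Theorem~\ref{thm:main} and a correlation inequality}

We first recall \cite[Theorem~2]{DNN} in our notation. If $\omega$ is the Gibbs state of $H$ and $|\omega^{tF}(F)|\leq a$ for $|t|\leq1$, then
\begin{equation}\label{eq:DNN}
\omega(F^2)\leq ae^a+\frac14\,\omega([[F,H],F]).
\end{equation}
The proof has two steps. Stahl's theorem allows one to bound the second moment of $\mu_F$ by first moments in perturbed states. An inequality of Falk--Bruch type \cite{FB,DLS,LNR} then compares the second moments of $\mu_F$ and $\nu_F$. Extensions of this argument are given in \cite{PS}.

The first step can give much more than a bound, since a positive measure is determined by its Laplace transform. The obstacle is the second step. As observed in \cite{DNN}, no Falk--Bruch inequality is known beyond the second moment. Moreover, for a fluctuation observable the double commutator is of order one, so that it has to be evaluated rather than estimated. The next theorem removes both difficulties by comparing characteristic functions. It involves the time-averaged double commutator
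\begin{equation}\label{eq:Q}
Q=\int_\R w(t)\,\ii\big[(\delta F)(t),F\big]\de t.
\end{equation}

\begin{theorem}[Correlation inequality for characteristic functions]\label{thm:corr}
Let $\omega$ be a KMS state at inverse temperature one of a unital $C^*$-dynamical system with generator $\delta$, and let $F=F^*\in D(\delta^2)$. Assume that
\begin{equation}\label{eq:hyp}
\begin{gathered}
\|[X_1,X_2]\|\leq ae^{|t_1|+|t_2|},\qquad\|[[X_1,X_2],X_3]\|\leq\eps e^{|t_1|+|t_2|+|t_3|},\\
\|[[X_1,X_2],[X_3,X_4]]\|\leq\eps e^{|t_1|+|t_2|+|t_3|+|t_4|}
\end{gathered}
\end{equation}
for all $t_j\in\R$ and $X_j\in\{F(t_j),(\delta F)(t_j),(\delta^2F)(t_j)\}$. Then $Q=Q^*$, $\|Q\|\leq a$, and
\begin{equation}\label{eq:corr}
\big|\omega\big(e^{Q/2}e^{\ii F}\big)-Z(\ii F)\big|\leq Ce^{a/2}\eps
\end{equation}
with a universal constant $C$.
\end{theorem}

For a fluctuation observable, the Lieb--Robinson bound gives $a\lesssim1$ and $\eps\lesssim\ell^{-d/2}$. These are operator norm estimates and hold in every phase. The operator $Q$ is a spatial average, and ergodicity allows us to replace it by the number $q(F)$. This is how decay of correlations is avoided.

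To prove \eqref{eq:corr} we move $F$ gradually from the exponent of the Gibbs weight into the observable. The derivative along this interpolation involves the nonzero Matsubara modes of $F$. The KMS condition expresses these modes through commutators at real times.

Several ingredients have precedents. Deriving a differential equation for the characteristic function is the Stein--Tikhomirov method \cite{Tik}. That the KMS condition forces Gaussianity when commutators are scalars is known from the classification of KMS states of free Bose fields \cite{RST}. Exponentially decaying real-time kernels for thermal quantities appear in \cite{Has,KS}, and the approximate Weyl relations in Section~\ref{sec:proofmain} are as in \cite{GV,GVV89}.

\section{Main results, part II}

In Sections~\ref{sec:LR}, \ref{sec:currents} and \ref{sec:bath}, $\omega$ is an ergodic equilibrium state.

\subsection{Linear response and normal fluctuations}\label{sec:LR}

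We say that a fluctuation observable $F$ has \emph{linear response}, with susceptibility $\chi$, if there is $t_0>0$ such that
\begin{equation}\label{eq:linresp}
\omega^{tF}(F)\to\chi t\quad\text{for }|t|\leq t_0.
\end{equation}
This concerns only a first moment, in a static field of strength $\ell^{-d/2}$. By convexity, and up to decreasing $t_0$, it is equivalent to $\ln Z(tF)\to\chi t^2/2$ for $|t|\leq t_0$.

\begin{theorem}[Criterion for normal fluctuations]\label{thm:LR}
Let $F$ be a fluctuation observable.
\begin{enumerate}[label=(\alph*)]
\item If $F$ has linear response, then $\nu_F\to\mathsf N(0,\chi+q(F))$ weakly and $\omega(F^2)\to\chi+q(F)$.
\item If $\nu_F$ converges weakly to a normal law and $|\omega^{\pm t_0F}(F)|\lesssim1$ for some $t_0>0$, then $F$ has linear response.
\end{enumerate}
\end{theorem}

The bound assumed in (b) is the hypothesis of \eqref{eq:DNN}. Under that hypothesis, linear response is therefore necessary and sufficient for the central limit theorem.

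\subsection{Time derivatives and currents}\label{sec:currents}

Let $n=n^*$ be an observable at the origin and put $n_x=\tau_xn$. A localized observable $A$ is \emph{neutral} if it is invariant under the gauge group generated by $\sum_xn_x$. In this case $\sum_x[A,n_x]=0$. We assume that $h$ is neutral, so that $n$ is the density of a conserved charge. A fluctuation observable is neutral if all $A_a$ in \eqref{eq:F} are. The choice $n=0$ is allowed, and then every observable is neutral.

We denote by $\cJ$ the real vector space of all $\delta D$ with
\begin{equation}\label{eq:D}
D=D_0+\ell^{1-d/2}\sum_x\big(f(x/\ell)h_x+g(x/\ell)n_x\big),
\end{equation}
where $D_0$ is a neutral fluctuation observable and $f,g\in C_c^1(\R^d;\R)$. Put $\nabla_rf(x)=\ell\,[f((x+r)/\ell)-f(x/\ell)]$. The conservation laws give
\begin{equation}\label{eq:current}
\delta D=\delta D_0+\ell^{-d/2}\sum_{x,r}\Big(\frac12\nabla_rf(x)\,\ii[h_x,h_{x+r}]+\nabla_rg(x)\,\ii[h_x,n_{x+r}]\Big).
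\end{equation}
Only finitely many $r$ contribute, and $\omega(\delta D)=0$. Hence $\delta D$ is a neutral fluctuation observable. The last two terms in \eqref{eq:current} are the heat current and the charge current, tested against the vector fields $\nabla f$ and $\nabla g$.

\begin{theorem}[Noncommutative central limit theorem]\label{thm:CLT}
Let $F$ be a neutral fluctuation observable with linear response; the choice $F=0$ is allowed. Then the space $\mathcal V=\R F+\cJ$ is invariant under the dynamics, and all its elements have linear response. For $G,G'\in\mathcal V$ the limit $C(G,G')=\lim\omega(GG')$ exists, and for $G^1,\dots,G^m\in\mathcal V$ we have
\begin{equation}\label{eq:CLT}
\lim\omega\big(e^{\ii G^1}\cdots e^{\ii G^m}\big)=\exp\Big(-\frac12\sum_jC(G^j,G^j)-\sum_{j<k}C(G^j,G^k)\Big).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item For $F=0$ the only assumption is that $\omega$ is an ergodic equilibrium state. Thus longitudinal charge and heat currents, at any finite collection of times, converge to a quasi-free Bose field in every phase. With $n=0$ the same holds for the increments $G(t)-G$ of an arbitrary fluctuation observable $G$, even if the variance of $G$ diverges.
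\item For the Ising model in a transverse field, $h=-J\sum_{i=1}^d\sigma^z_0\sigma^z_{e_i}-\Gamma\sigma_0^x$ with $\Gamma\neq0$, we have $\delta\sigma^z_0=-2\Gamma\sigma_0^y$. Hence $\sum_x\sigma^y_x$ has normal fluctuations on the whole phase diagram, including the critical line. The same applies to the transverse order parameter of the XY and Heisenberg models in a symmetry-breaking field. It is proportional to the time derivative of a generator of the broken symmetry.
\item We do not verify \eqref{eq:linresp} for general observables, or for transverse currents. Ground states are not considered.
\end{enumerate}
\end{remark}

\subsection{Periodic boxes}

In finite volume, \eqref{eq:linresp} becomes a condition on the usual free energy. Let $H_L=\sum_xh_x$ on the torus $(\Z/L\Z)^d$ and let $\omega_L$ be its Gibbs state. For a local $A=A^*$ we put $B_L=\sum_x\tau_xA$ and
\[
F_L=L^{-d/2}\big(B_L-\omega_L(B_L)\big),\qquad p_L(\lambda)=L^{-d}\ln\Tr e^{-H_L+\lambda B_L}.
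\]

\begin{theorem}[Regular free energy implies normal fluctuations]\label{thm:torus}
Assume that $\omega_L$ converges on local observables to an ergodic state $\omega$. Let $q$ be the number in \eqref{eq:q} for $A$ and the indicator function of a cube of side $\ell$. If $p_L''(\lambda_L)\to\chi$ for every sequence $\lambda_L=O(L^{-d/2})$, then the law of $F_L$ in $\omega_L$ converges to $\mathsf N(0,\chi+q)$. The condition on $p_L$ holds if $\Tr e^{-H_L+zB_L}$ has no zeros in a complex disc around $z=0$ that is independent of $L$.
\end{theorem}

The assumption on $\omega_L$ is automatic when the translation-invariant equilibrium state is unique. Theorem~\ref{thm:torus} is the quantum analogue of the results in \cite{IS,Bryc}.

\subsection{The system as an oscillator bath}\label{sec:bath}

We couple a finite-dimensional probe with Hamiltonian $h_S$ to the lattice system through $S\otimes F$, where $S=\sum_ss\,\Pi_s$ is a Hermitian matrix with spectral projections $\Pi_s$. Let $\varrho_\ell(T)$ be the reduced state of the probe at time $T>0$ for the initial state $\varrho\otimes\omega$.

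\begin{corollary}\label{cor:bath}
If $F$ has linear response, in particular if $F\in\cJ$, then
\begin{equation}\label{eq:FV}
\lim_{\ell\to\infty}\varrho_\ell(T)=\lim_{N\to\infty}\sum_{\mathbf s,\mathbf s'}\exp\Big(-\Delta^2\sum_{j\geq k}\vartheta_{jk}(s_j-s_j')\big(C_{jk}s_k-\overline{C_{jk}}s_k'\big)\Big)\,V_{\mathbf s}\varrho V_{\mathbf s'}^*.
\end{equation}
Here $\Delta=T/N$, and $\mathbf s,\mathbf s'$ run over sequences of $N$ eigenvalues of $S$. Moreover, $V_{\mathbf s}=e^{-\ii\Delta h_S}\Pi_{s_{N-1}}\cdots e^{-\ii\Delta h_S}\Pi_{s_0}$, $C_{jk}=C(F(j\Delta),F(k\Delta))$ and $\vartheta_{jk}=1-\frac12\delta_{j,k}$.
\end{corollary}

The right side is the Feynman--Vernon formula \cite{FV} for an oscillator bath with the same two-point function. The probe cannot distinguish the interacting system from such a bath.

\subsection{Organization of the article}

In Section~\ref{sec:corr} we prove Theorem~\ref{thm:corr}. Section~\ref{sec:partI} contains the commutator estimates for the lattice system and the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:partII} we combine first moment estimates in perturbed states with Stahl's theorem and obtain Theorems~\ref{thm:LR} and~\ref{thm:CLT}. Theorem~\ref{thm:torus} and Corollary~\ref{cor:bath} are proved in Section~\ref{sec:partIII}. Two auxiliary lemmas are deferred to an appendix.

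\section{The correlation inequality}\label{sec:corr}

\subsection{An identity for imaginary perturbations}

In this subsection $F=F^*$ is entire, $v\in[0,1]$, and $W$ is an arbitrary element of the algebra. Let $\Gamma_s$ be the invertible solution of
\[
\partial_s\Gamma_s=\ii v\,\Gamma_sF(\ii s),\qquad\Gamma_0=1.
\]
By \eqref{eq:Z} we have $\omega(\Gamma_1)=Z(\ii vF)$. For entire $X$ and $s\in[0,1]$ we define
\[
\langle X\rangle_s=\omega\big(W\Gamma_sX(\ii s)\Gamma_s^{-1}\Gamma_1\big),\qquad\langle X\rangle=\int_0^1\langle X\rangle_s\de s.
\]
In a finite system, $\langle X\rangle_s=\Tr[We^{-sK}Xe^{-(1-s)K}]/\Tr e^{-H}$ with $K=H-\ii vF$.

\begin{lemma}\label{lem:bound}
We have $|\langle X\rangle_s|\leq\|W\|\|X\|$, and $|\omega(Y\Gamma_1)|\leq\|Y\|$ for all $Y$.
\end{lemma}

\begin{proof}
For $s\leq s'$, the operator $\Gamma_s^{-1}\Gamma_{s'}$ is the norm limit as $N\to\infty$ of the ordered product $U(\ii s_1)\cdots U(\ii s_N)$, where $s_k=s+k(s'-s)/N$ and $U=e^{\ii v(s'-s)F/N}$. Since $U$ is unitary, both bounds follow from \eqref{eq:Araki}.
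\end{proof}

Let $\mathsf b(\theta)=\frac12-\theta$ for $\theta\in[0,1]$, and $\mathsf b(\theta)=\mathsf b(\theta+1)$ for $\theta\in[-1,0)$. We put
\[
w_\theta(t)=\sum_{\xi\in2\pi\Z,\ \xi t>0}\frac{e^{\ii\xi\theta-\xi t}}{|\xi|},\qquad\cK_\theta\psi=\mathsf b(\theta)\psi(0)-\ii\int_\R w_\theta(t)\psi'(t)\de t.
\]
Then $|w_\theta|\leq w_0=w$, and $\theta\mapsto w_\theta(t)$ is periodic with mean zero.

\begin{lemma}\label{lem:identity}
Let $X$ be entire, and define $r_s(t)=\ii v\langle[F,X(t)]\rangle_s$ and $j(t)=\omega([X(t),W]\Gamma_1)$. For all $s\in[0,1]$,
\begin{equation}\label{eq:identity}
\langle X\rangle_s-\langle X\rangle=\int_0^1\cK_{s-s'}r_{s'}\de s'-\cK_sj.
\end{equation}
In particular, with $\cN(X,Y)=\|[X,Y]\|+\int w(t)\|[(\delta X)(t),Y]\|\de t$,
\begin{equation}\label{eq:constant}
|\langle X\rangle_s-\langle X\rangle|\leq\|W\|\,\cN(X,F)+\cN(X,W).
\end{equation}
\end{lemma}

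\begin{proof}
Put $g(s,t)=\langle X(t)\rangle_s$. By Lemma~\ref{lem:bound}, the functions $g$, $r$, $j$ and their $t$-derivatives are bounded. Differentiating the definition of $g$ gives
\[
\partial_sg=r_s(t)+\ii\,\partial_tg.
\]
We have $g(0,t)=\omega(WX(t)\Gamma_1)$, and the KMS condition gives $g(1,t)=\omega(X(t)W\Gamma_1)$. Hence $g(1,t)-g(0,t)=j(t)$.

For $\xi\in2\pi\Z\setminus\{0\}$ let
\[
g_\xi(t)=\int_0^1e^{-\ii\xi s}g(s,t)\de s,\qquad\psi_\xi(t)=\int_0^1e^{-\ii\xi s}r_s(t)\de s-j(t).
\]
An integration by parts in $s$ shows that $g_\xi'-\xi g_\xi=\ii\psi_\xi$. Since $g_\xi$ is bounded,
\[
g_\xi(0)=-\ii\operatorname{sgn}(\xi)\int_{\xi t>0}e^{-\xi t}\psi_\xi(t)\de t=\frac{\psi_\xi(0)}{\ii\xi}-\frac{\ii}{|\xi|}\int_{\xi t>0}e^{-\xi t}\psi_\xi'(t)\de t.
\]
The Fourier coefficients of $\mathsf b$ are $1/(\ii\xi)$. Thus the two sides of \eqref{eq:identity} have the same Fourier coefficients in $s$ for $\xi\neq0$, and both have mean zero. They are continuous on $[0,1]$ and therefore agree. The bound \eqref{eq:constant} follows from $|\cK_\theta\psi|\leq|\psi(0)|+\int w|\psi'|$ and Lemma~\ref{lem:bound}.
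\end{proof}

The choice $v=0$, $s=0$ and $W=X=F$ in \eqref{eq:identity} gives
\begin{equation}\label{eq:variance}
\omega(F^2)=\partial_z^2Z(zF)\big|_{z=0}+\omega(Q).
\end{equation}
Here we used that the second derivative equals $\int_0^1\omega(FF(\ii s))\de s$, by \eqref{eq:Z} and the KMS condition.

\subsection{Proof of Theorem~\ref{thm:corr}}

The operator $Q$ is self-adjoint by definition, and $\|Q\|\leq a\int w(t)e^{|t|}\de t\leq a$.

We may assume that $F$ is entire. Indeed, $F_k=\sqrt{k/\pi}\int e^{-kt^2}F(t)\de t$ is entire and converges to $F$ in the graph norm of $\delta$. It satisfies \eqref{eq:hyp} with $a$ and $\eps$ multiplied by a factor that tends to one. Both terms on the left side of \eqref{eq:corr} converge as $k\to\infty$. The same approximation extends \eqref{eq:variance} to all self-adjoint $F\in D(\delta)$.

For $u\in[0,1]$ we choose
\[
v=1-u,\qquad W=e^{u^2Q/2}e^{\ii uF},\qquad\phi(u)=\omega(W\Gamma_1).
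\]
Then $\|W\|\leq e^{a/2}$, $\phi(0)=Z(\ii F)$ and $\phi(1)=\omega(e^{Q/2}e^{\ii F})$. We have $\partial_uW=uQW+\ii WF$ and $\partial_v\Gamma_1=\ii\int_0^1\Gamma_sF(\ii s)\Gamma_s^{-1}\Gamma_1\de s$. Therefore
\begin{equation}\label{eq:phiprime}
\phi'(u)=u\,\omega(QW\Gamma_1)+\ii\big(\langle F\rangle_0-\langle F\rangle\big).
\end{equation}
We abbreviate $\dot F=\delta F$. In the rest of the proof, $O(\kappa)$ stands for a number or an operator of size at most $Ce^{a/2}\eps\kappa$ with a universal constant $C$.

For every operator $Y$, Duhamel's formula gives
\begin{gather*}
\|[Y,e^{\ii uF}]\|\leq\|[Y,F]\|,\qquad\|[Y,e^{u^2Q/2}]\|\leq e^{a/2}\|[Y,Q]\|,\\
\|[Y,e^{\ii uF}]-\ii ue^{\ii uF}[Y,F]\|\leq\|[[Y,F],F]\|.
\end{gather*}
Since $Q$ is an integral of the commutators $\ii[\dot F(t),F]$ against $w$, these bounds and \eqref{eq:hyp} imply
\begin{equation}\label{eq:commW}
[F,W]=O(1),\qquad[Q,W]=O(1),\qquad[\dot F(t),W]=\ii uW[\dot F(t),F]+O(e^{|t|}).
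\end{equation}

Next we consider $X=[F,\dot F(t)]$. We have
\[
(\delta X)(t')=[\dot F(t'),\dot F(t+t')]+[F(t'),(\delta^2F)(t+t')].
\]
By \eqref{eq:hyp}, the commutators of this operator with $F$ and with $Q$ have norm at most $2\eps e^{|t|+2|t'|}$. Those of $X$ itself have norm at most $\eps e^{|t|}$. Hence \eqref{eq:constant} shows that
\begin{equation}\label{eq:flat}
\langle[F,\dot F(t)]\rangle_s-\langle[F,\dot F(t)]\rangle=O(e^{|t|})\quad\text{uniformly in }s\in[0,1].
\end{equation}

We now apply \eqref{eq:identity} with $X=F$ and $s=0$. In this case $r_{s'}(0)=0$, and we find
\begin{align*}
\langle F\rangle_0-\langle F\rangle={}&v\int_0^1\!\int_\R w_{-s'}(t)\,\langle[F,\dot F(t)]\rangle_{s'}\de t\de s'-\frac12\,\omega([F,W]\Gamma_1)\\
&+\ii\int_\R w(t)\,\omega([\dot F(t),W]\Gamma_1)\de t.
\end{align*}
The kernel $w_{-s'}(t)$ has mean zero in $s'$, so the first term is $O(1)$ by \eqref{eq:flat}. By \eqref{eq:commW} and Lemma~\ref{lem:bound}, the second term is $O(1)$ and the third equals $\ii u\,\omega(WQ\Gamma_1)+O(1)$. Inserting this into \eqref{eq:phiprime} yields
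\[
\phi'(u)=u\,\omega([Q,W]\Gamma_1)+O(1)=O(1).
\]
Integration over $u\in[0,1]$ proves \eqref{eq:corr}. \qed

\section{Fluctuations part I: commutators and the structure theorem}\label{sec:partI}

\subsection{Commutator estimates}\label{sec:comm}

Let $E_r$ be the tracial conditional expectation onto the observables supported in $\{|x|\leq r\}$. By the Lieb--Robinson bound \cite{LR}, \cite[Section~6.2]{BR}, every localized $A$ satisfies
\begin{equation}\label{eq:LRbound}
\|A(t)-E_rA(t)\|\leq Ce^{\mathsf v|t|-cr}
\end{equation}
with constants $C,c,\mathsf v>0$ that depend on $A$ and $h$. Hence $A(t)$ and $\int_0^tA(s)\de s$ are localized. Writing $A$ as the telescopic sum of the $E_rA$ shows that $A\in D(\delta)$ and that $\delta A$ is localized. This proves the invariance properties stated below \eqref{eq:F}.

\begin{lemma}\label{lem:comm}
Let $F^1,\dots,F^k$ be fluctuation observables, $k\geq2$, and let $\mathcal C$ be an iterated commutator of $F^1(t_1),\dots,F^k(t_k)$ with any bracketing. Then
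\[
\|\mathcal C\|\lesssim\ell^{d-kd/2}e^{T},\qquad T=|t_1|+\dots+|t_k|.
\]
\end{lemma}

\begin{proof}
Consider the same commutator of $\tau_{x_1}A_1(t_1),\dots,\tau_{x_k}A_k(t_k)$ with localized $A_j$, and let $R=\max_{i,j}|x_i-x_j|>0$. Replace each $A_j(t_j)$ by $E_rA_j(t_j)$ with $r=R/(2k)$. The balls of radius $r$ around the $x_j$ then split into two nonempty families with disjoint unions, and so the iterated commutator vanishes. By \eqref{eq:LRbound}, the original commutator has norm at most $C\min\{1,e^{\mathsf vT-cR}\}$, with new constants.

The sum of this bound over $x_2,\dots,x_k$ is at most $C(1+T)^{(k-1)d}\lesssim e^T$. The point $x_1$ takes $O(\ell^d)$ values, and the normalization contributes $\ell^{-kd/2}$.
\end{proof}

\begin{lemma}\label{lem:LLN}
Let $\omega$ be ergodic. For every weight $f_\ell$ with limit $f$ and every $R\in\cA$,
\begin{equation}\label{eq:LLN}
\Big\|\ell^{-d}\sum_xf_\ell(x)\tau_xR-\omega(R)\int f\Big\|_\omega\to0.
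\end{equation}
For fluctuation observables $F$ and $G$, the quantities in \eqref{eq:q} exist and
\begin{equation}\label{eq:LLNcomm}
\|[F,G]-\ii\sigma(F,G)\|_\omega\to0,\qquad\|Q-q(F)\|_\omega\to0.
\end{equation}
\end{lemma}

\begin{proof}
If $f_\ell$ is the rescaled indicator function of a box, \eqref{eq:LLN} is \eqref{eq:ergodic}. The general case follows by approximating $f$ in $L^1$ by step functions, which produces a small error in operator norm.

By bilinearity it suffices to prove the first claim in \eqref{eq:LLNcomm} when $F$ and $G$ are built from single pairs $(f_\ell,A)$ and $(g_\ell,B)$. Then
\[
[F,G]=\sum_{r\in\Z^d}\ell^{-d}\sum_xf_\ell(x)g_\ell(x+r)\,\tau_x[A,\tau_rB].
\]
For fixed $r$, the function $f_\ell(x)g_\ell(x+r)$ is a weight with limit $fg$, and $\|[A,\tau_rB]\|$ is summable in $r$. So \eqref{eq:LLN} gives the claim, with
\[
\ii\sigma(F,G)=\Big(\int fg\Big)\sum_r\omega([A,\tau_rB]).
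\]
The second claim follows from the first one, Lemma~\ref{lem:comm} and dominated convergence in \eqref{eq:Q}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We start with part (a). By Lemma~\ref{lem:comm}, $F$ satisfies \eqref{eq:hyp} with $a\lesssim1$ and $\eps\lesssim\ell^{-d/2}$. Since $Q$ is self-adjoint and uniformly bounded,
\[
\big|\omega\big((e^{Q/2}-e^{q(F)/2})e^{\ii F}\big)\big|\lesssim\|Q-q(F)\|_\omega\to0.
\]
Theorem~\ref{thm:corr} and \eqref{eq:Stahl} therefore give
\begin{equation}\label{eq:single}
\omega(e^{\ii F})=e^{-q(F)/2}\int e^{\ii s}\de\mu_F(s)+o(1).
\end{equation}

For fluctuation observables $G$ and $G'$, consider the unitary operator $U(s)=e^{\ii sG}e^{\ii sG'}e^{s^2[G,G']/2}$ with $s\in[0,1]$. The triple commutators of $G$ and $G'$ have norm $O(\ell^{-d/2})$, and hence
\[
U'(s)U(s)^{-1}=\ii G+\ii\big(G'+\ii s[G,G']\big)+s[G,G']+O(\ell^{-d/2})=\ii(G+G')+O(\ell^{-d/2})
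\]
in norm. It follows that $e^{\ii G}e^{\ii G'}=e^{\ii(G+G')}e^{-[G,G']/2}+O(\ell^{-d/2})$. Together with \eqref{eq:LLNcomm} this shows
\[
\big\|e^{\ii G}e^{\ii G'}-e^{-\ii\sigma(G,G')/2}e^{\ii(G+G')}\big\|_\omega\to0.
\]
The seminorm $\|\cdot\|_\omega$ is invariant under left multiplication by unitaries. We can thus merge the factors in \eqref{eq:main} one at a time, starting from the right, and then apply \eqref{eq:single}. This proves \eqref{eq:main}. The statement on weak convergence follows from \eqref{eq:single} for $tF$, $t\in\R$, and L\'evy's continuity theorem.

For part (b), note that $F/b$ satisfies \eqref{eq:hyp} with $a,\eps\lesssim b^{-2}$. Theorem~\ref{thm:corr} gives $|\omega(e^{\ii F/b})-Z(\ii F/b)|\lesssim b^{-2}$. The factors are merged with the bound $\|e^{\ii X}e^{\ii Y}-e^{\ii(X+Y)}\|\leq\frac12\|[X,Y]\|$ for self-adjoint $X$ and $Y$. \qed

\section{Fluctuations part II: first order estimates and the central limit theorem}\label{sec:partII}

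\subsection{Proof of Theorem~\ref{thm:LR}}

Let $\psi(t)=\ln Z(tF)$. Its derivative $\omega^{tF}(F)$ is increasing in $t$, and $\psi(0)=\psi'(0)=0$.

Under \eqref{eq:linresp}, dominated convergence gives $\psi(t)\to\chi t^2/2$ for $|t|\leq t_0$. By \eqref{eq:Stahl}, $e^\psi$ is the moment generating function of the probability measure $\mu_F$. Curtiss' theorem \cite{Cur} states that convergence of moment generating functions near zero implies weak convergence. The uniform bound on $e^{\psi(\pm t_0)}$ also gives convergence of all moments. Hence $\mu_F\to\mathsf N(0,\chi)$ and $\int s^2\de\mu_F\to\chi$. Part (a) now follows from Theorem~\ref{thm:main}(a), \eqref{eq:variance} and \eqref{eq:LLNcomm}.

In part (b), Theorem~\ref{thm:main}(a) shows that $\mu_F$ converges weakly to a law $\mu$ such that $\mu*\mathsf N(0,q(F))$ is normal. Dividing characteristic functions, we see that $\mu$ is normal, possibly degenerate. The assumption on the first moments gives $\psi(\pm t_0)\lesssim1$. So the functions $e^{ts}$ with $|t|<t_0$ are uniformly integrable with respect to $\mu_F$. Consequently $\mu$ is centered and $\psi(t)\to\chi t^2/2$ for $|t|<t_0$, where $\chi$ is the variance of $\mu$. This is linear response. \qed

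\subsection{First moments of currents in perturbed states}

The next lemma is the only place where the form \eqref{eq:D} is used. The factor $\ell$ in \eqref{eq:D} makes $[P,D]$ potentially large, and the conservation laws are needed to control it.

\begin{lemma}\label{lem:first}
Let $D$ be as in \eqref{eq:D} and let $P$ be a neutral fluctuation observable. There are self-adjoint operators $M_P$ and a real number $m_P$, both linear in $P$, such that $\|M_P\|\lesssim1$, $\|M_P-m_P\|_\omega\to0$ and
\begin{equation}\label{eq:first}
\omega^P(\delta D)=\omega^P(M_P)+O(\ell^{-d/2}).
\end{equation}
The bounds are uniform when $P$ ranges over a bounded subset of a finite-dimensional space of such observables.
\end{lemma}

\begin{proof}
Up to a constant, $P=\ell^{-d/2}\sum_xJ_x$ with $J_x=\sum_af_{a,\ell}(x)\tau_xA_a$. We have $\sum_y[J_x,n_y]=0$ by neutrality, and $\sum_y\ii[J_x,h_y]=-\delta J_x$. Subtracting the values of $f$ and $g$ at $x/\ell$, we obtain
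\[
\ii[P,D]=M_P-\delta D',\qquad D'=\ell^{1-d}\sum_xf(x/\ell)J_x,
\]
where
\[
M_P=\ii[P,D_0]+\ell^{-d}\sum_{x,r}\Big(\nabla_rf(x)\,\ii[J_x,h_{x+r}]+\nabla_rg(x)\,\ii[J_x,n_{x+r}]\Big).
\]
For fixed $r$, the functions $f_{a,\ell}\nabla_rf$ and $f_{a,\ell}\nabla_rg$ are weights bounded by $C|r|$. The commutators $[A_a,h_r]$ and $[A_a,n_r]$ are exponentially small in $|r|$. Hence $\|M_P\|\lesssim1$, and Lemma~\ref{lem:LLN} gives $\|M_P-m_P\|_\omega\to0$ for a real number $m_P$.

Two applications of \eqref{eq:stat} yield
\[
\omega^P(\delta D)=\omega^P(\ii[P,D])=\omega^P(M_P)-\omega^P(\ii[P,D']).
\]
By antisymmetry of the commutator,
\[
[P,D']=\frac12\,\ell^{1-3d/2}\sum_{x,y}\big(f(y/\ell)-f(x/\ell)\big)[J_x,J_y].
\]
Since $f$ is Lipschitz continuous, the norm of this operator is at most $C\ell^{1-3d/2}\cdot\ell^{d}\cdot\ell^{-1}=C\ell^{-d/2}$. This proves \eqref{eq:first}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CLT}}

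The dynamics commutes with the gauge group. For every neutral fluctuation observable $G$ we therefore have $G(t)-G=\delta\int_0^tG(s)\de s\in\cJ$. This shows that $\mathcal V$ is invariant under the dynamics.

Fix $G=\delta D\in\cJ$, and let $t_0$ and $\chi$ be as in \eqref{eq:linresp}. For $|t|\leq t_0$ and $|u|\leq1$ we put
\[
P=tF+uG,\qquad\psi(t,u)=\ln Z(P).
\]
By Lemma~\ref{lem:first}, $\partial_u\psi=\omega^P(G)$ is bounded uniformly in $\ell$. Since $\psi(t,0)$ is bounded as well, $\psi$ is bounded on the whole rectangle. By convexity, $\partial_t\psi$ is then bounded for $|t|\leq t_0/2$. For such $t$, \eqref{eq:var} gives
\begin{equation}\label{eq:entropy}
S(\omega^P,\omega)=t\,\partial_t\psi+u\,\partial_u\psi-\psi\leq C_0
\end{equation}
with $C_0$ independent of $\ell$.

This bound transfers the law of large numbers from $\omega$ to $\omega^P$. For any $\lambda\in\R$ we apply \eqref{eq:var} to the operator $\lambda(M_P-m_P)$, with $\omega^P$ as a trial state, and obtain
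\[
\lambda\,\omega^P(M_P-m_P)\leq C_0+\ln\omega\big(e^{\lambda(M_P-m_P)}\big).
\]
The last term tends to zero, because $M_P$ is uniformly bounded and $\|M_P-m_P\|_\omega\to0$. As $\lambda$ is arbitrary, $\omega^P(M_P)\to m_P=tm_F+um_G$. By \eqref{eq:first} and dominated convergence,
\[
\psi(t,u)\to\frac12\chi t^2+m_F\,tu+\frac12m_G\,u^2\qquad\text{for }|t|\leq t_0/2,\ |u|\leq1.
\]
Restricting this to lines through the origin shows that every element of $\mathcal V$ has linear response.

By Theorem~\ref{thm:LR}(a), the limit of $\omega(G^2)$ exists for all $G\in\mathcal V$, and $\omega(e^{\ii G})\to e^{-C(G,G)/2}$. Polarization and \eqref{eq:q} show that $C(G,G')$ exists and has imaginary part $\sigma(G,G')/2$. We now use \eqref{eq:main} twice, for the product and for the single exponential of $G=\sum_jG^j$. This gives
\[
\lim\omega\big(e^{\ii G^1}\cdots e^{\ii G^m}\big)=\exp\Big(-\frac12C(G,G)-\frac\ii2\sum_{j<k}\sigma(G^j,G^k)\Big),
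\]
which is \eqref{eq:CLT}. \qed

\section{Fluctuations part III: periodic boxes and the probe}\label{sec:partIII}

\subsection{Proof of Theorem~\ref{thm:torus}}

The limit $\omega$ is a KMS state. The Lieb--Robinson bound, and with it Lemma~\ref{lem:comm}, holds uniformly on the tori. So Theorem~\ref{thm:corr} applies to $F_L$ with $a\lesssim1$ and $\eps\lesssim L^{-d/2}$. The operator in \eqref{eq:Q} takes the form
\[
Q_L=L^{-d}\sum_x\tau_xR_L,\qquad R_L=\int w(t)\sum_r\ii[(\delta A)(t),\tau_rA]\de t,
\]
where the dynamics is that of the torus.

Let $\eta>0$. By the Lieb--Robinson bound there is a local observable $R$ such that $|\omega(R)-q|\leq\eta$ and $\|R_L-R\|\leq\eta$ for all large $L$. For any fixed box $\Lambda$, the operator $L^{-d}\sum_x\tau_xR$ is an average of translates of $|\Lambda|^{-1}\sum_{x\in\Lambda}\tau_xR$. Since $\omega_L$ is translation-invariant and converges to $\omega$,
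\[
\limsup_{L\to\infty}\|Q_L-q\|_{\omega_L}\leq2\eta+\Big\||\Lambda|^{-1}\sum_{x\in\Lambda}\tau_xR-\omega(R)\Big\|_\omega.
\]
By \eqref{eq:ergodic} the left side vanishes. Hence \eqref{eq:single} holds for $tF_L$ in the state $\omega_L$, for every $t\in\R$.

The mean value theorem gives
\[
\omega_L^{tF_L}(F_L)=L^{d/2}\big(p_L'(tL^{-d/2})-p_L'(0)\big)=t\,p_L''(\lambda_L)
\]
with $|\lambda_L|\leq|t|L^{-d/2}$. The right side tends to $\chi t$, and we conclude as in the proof of Theorem~\ref{thm:LR}(a).

Finally, suppose that there are no zeros in a disc around the origin. Then $p_L$ is analytic there, and Stahl's theorem gives $\operatorname{Re}p_L(z)\leq p_L(\operatorname{Re}z)\lesssim1$. Since $p_L(0)$ is bounded, the Borel--Carath\'eodory inequality shows that the $p_L$ are locally uniformly bounded. They converge on the real axis by the existence of the pressure. By Vitali's theorem, $p_L''$ converges uniformly near the origin, which implies the stated condition. \qed

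\subsection{Proof of Corollary~\ref{cor:bath}}

We work in the GNS representation of $\omega$, with cyclic vector $\Omega$, and in the interaction picture of the lattice system. The propagator solves $\ii\partial_tU=(h_S+S\otimes F(t))U$ with $U(0)=1$. We compare it with the unitary $V(t)$ defined by $V(0)=1$ and
\[
V(t)=e^{-\ii(t-k\Delta)h_S}e^{-\ii(t-k\Delta)S\otimes F(k\Delta)}V(k\Delta),\qquad k\Delta\leq t\leq(k+1)\Delta.
\]
On this interval, $\ii\partial_tV=(h_S+\tilde S(t)\otimes F(k\Delta))V$ with a matrix $\tilde S(t)$ that satisfies $\|\tilde S(t)-S\|\lesssim\Delta$.

Let $\Psi=\zeta\otimes\Omega$ with a unit vector $\zeta$, and let $X$ be $F(s)$ or $(\delta F)(s)$ with $0\leq s\leq T$. Theorem~\ref{thm:CLT} with $n=0$ gives $\|X\|_\omega\lesssim1$. Lemma~\ref{lem:comm} gives $\|[X,V(t)]\|\lesssim1$. Hence $\|XV(t)\Psi\|\lesssim1$, uniformly in $\ell$ and $N$. We write $F(t)-F(k\Delta)=\int_{k\Delta}^t(\delta F)(s)\de s$ and use Duhamel's formula to obtain
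\begin{equation}\label{eq:Trotter}
\|(U(T)-V(T))\Psi\|\lesssim\Delta\quad\text{uniformly in }\ell.
\end{equation}

Expanding $V(T)$ in the spectral projections of $S$, we see that the reduced state it produces is a finite sum of the matrices $V_{\mathbf s}\varrho V_{\mathbf s'}^*$. The coefficients are
\[
\omega\Big(e^{\ii\Delta s_0'F(0)}\cdots e^{\ii\Delta s_{N-1}'F((N-1)\Delta)}\,e^{-\ii\Delta s_{N-1}F((N-1)\Delta)}\cdots e^{-\ii\Delta s_0F(0)}\Big).
\]
By \eqref{eq:CLT} they converge, for fixed $N$, to the exponential in \eqref{eq:FV}. Because \eqref{eq:Trotter} is uniform in $\ell$, both limits in \eqref{eq:FV} exist and agree. \qed

\appendix

\section{Stahl's measure and the quantum variance}

\begin{lemma}\label{lem:Stahl}
Let $\omega$ be a KMS state on $\cA$ and let $P=P^*\in\cA$. There is a unique probability measure $\mu_P$ on $[-\|P\|,\|P\|]$ such that \eqref{eq:Stahl} holds.
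\end{lemma}

\begin{proof}
KMS states on $\cA$ are faithful, so the density matrix $\rho_r$ of $\omega$ on $\{|x|\leq r\}$ is invertible. For a state $\varphi$, let $S_r(\varphi)$ be the relative entropy of its restriction to this region with respect to $\rho_r$. The functions $S_r$ are weak-$*$ continuous and increase to $S(\cdot,\omega)$ \cite{OP}. For real $t$, the finite-dimensional variational principle reads
\[
\ln\Tr e^{\ln\rho_r+tE_rP}=\max_\varphi\{t\varphi(E_rP)-S_r(\varphi)\}.
\]
We have $\|E_rP-P\|\to0$. On a compact space, the maxima of a decreasing sequence of continuous functions converge to the maximum of the limit. By \eqref{eq:var}, the right side therefore tends to $\ln Z(tP)$.

By Stahl's theorem, $t\mapsto\Tr e^{\ln\rho_r+tE_rP}$ is the Laplace transform of a probability measure on $[-\|P\|,\|P\|]$. Any weak limit point of these measures satisfies \eqref{eq:Stahl} for real $z$, and hence for all $z$ by analyticity. Uniqueness follows from the injectivity of the Laplace transform.
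\end{proof}

\begin{lemma}\label{lem:q}
The bounds on $q(F)$ in Remark~\ref{rem:main}(b) hold.
\end{lemma}

\begin{proof}
For fixed $\ell$ we write $\omega(FF(t))=\int e^{\ii xt}\de\mathsf m(x)$ with a positive measure $\mathsf m$. The KMS condition says that $\de\mathsf m(-x)=e^{-x}\de\mathsf m(x)$. Consequently
\[
\omega\big(\ii[(\delta F)(t),F]\big)=\int\cos(xt)\de\kappa(x),\qquad\de\kappa(x)=x(1-e^{-x})\de\mathsf m(x)\geq0.
\]
With \eqref{eq:w} we find
\[
\omega(Q)=\sum_{n\geq1}\int\frac{2}{x^2+4\pi^2n^2}\de\kappa(x).
\]
By Lemma~\ref{lem:LLN}, we have $\omega(Q)\to q(F)$, $\kappa(\R)\to c$ and $\int x^2\de\kappa\to c'$. Dropping $x^2$ gives the upper bound. Keeping only the term $n=1$ and applying Jensen's inequality gives the lower bound.
\end{proof}

\end{document}
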